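\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\C{\mathbf C}
\newcommand\BH{\mathbf H}
\newcommand\BR{\mathbf R}
\newcommand\BN{\mathbf N}
\newcommand\BD{\mathbf D}
\newcommand\CA{\mathcal A}
\newcommand\CB{\mathcal B}
\newcommand\CE{\mathcal E}
\newcommand\CF{\mathcal F}
\newcommand\CK{\mathcal K}
\newcommand\CO{\mathcal O}
\newcommand\CS{\mathcal S}
\newcommand\CZ{\mathcal Z}
\newcommand\tN{\widetilde{\mathcal N}}
\newcommand\Fa{\mathfrak a}
\newcommand\Fb{\mathfrak b}
\newcommand\Fg{\mathfrak g}
\newcommand\Fl{\mathfrak l}
\newcommand\Fn{\mathfrak n}
\newcommand\Ft{\mathfrak t}
\newcommand\Fu{\mathfrak u}
\newcommand\Fv{\mathfrak v}
\newcommand\iv{^{-1}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\gr{\operatorname{gr}}
\newcommand\pr{\operatorname{pr}}
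\newcommand\Tr{\operatorname{Tr}}
\newcommand\diag{\operatorname{diag}}
\renewcommand\Re{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand\para{\par\medskip\refstepcounter{thm}\textbf{\thethm.} }
\newcommand\remarks{\par\medskip\refstepcounter{thm}\noindent
   \textbf{Remarks \thethm.} }

\begin{document}
\title[Springer representations]
{A graded induction theorem \\ for Springer representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over $\C$ with Weyl group $W$, and
let $e$ be a nilpotent element in the Lie algebra of a Levi subgroup $L$.
If degrees are forgotten, the cohomology of the Springer fibre $\CB_e$ is
induced from that of the Springer fibre $\CB_e^L$ of $L$. We restore the
degrees, for all $G$, $L$ and $e$. The graded $W$-module $H^*(\CB_e)$ is
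obtained from a Riemann--Hilbert problem on the imaginary axis, whose jump is
an explicit product of Yang's $R$-matrices acting on the induced module. A
second problem of the same kind produces the graded Springer modules of every
nilpotent class, distinguished or not, directly from its weighted Dynkin
diagram. As an application, for $e$ regular in $L$ we identify the exponents
of the Green functions with the partial indices of a Birkhoff factorization.
\end{abstract}
\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Let $G$ be a connected reductive group over $\C$, with Lie algebra $\Fg$ and
Weyl group $W$. The Borel subalgebras containing a nilpotent element
$e\in\Fg$ form a projective variety $\CB_e$. Its cohomology lives in even
degrees and carries the Springer action of $W$, and the resulting graded
characters give the Green functions of finite reductive groups. Suppose that
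$e$ lies in the Lie algebra of a Levi subgroup $L$. The induction theorem of
Alvis and Lusztig ([AL], [L5]) provides an isomorphism
\[
H^*(\CB_e)\simeq \Ind_{W_L}^W H^*(\CB_e^L),
\]
which does not respect degrees. Shoji [Sh2] took up the problem of recovering
them. He determined the degrees modulo an integer $m$, for certain pairs
$(L,e)$ with a cyclic symmetry of order $m$. This extended the formula of
Lascoux, Leclerc and Thibon [LLT] for the Green polynomials of $GL_n$ at roots
of unity.

Here we determine the degrees themselves, with no condition on $G$, $L$ or
$e$. Consider the ordered product
\[
\BR=\prod_{\beta}\frac{\beta-s_\beta}{\beta-1}
\]
over the positive roots outside $L$. Moving along a line in the centre of the
Lie algebra of $L$, it gives an endomorphism $R(z)$ of the induced module,
depending rationally on $z\in\C$. We look for rational functions $f$, with
values in that module, such that $f$ is regular in the right half plane and
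$Rf$ is regular in the left half plane. The growth of the solutions at
infinity defines a filtration of the induced module. Theorem 1.5 says that its
successive quotients are the $W$-modules $H^{2p}(\CB_e)$.

A distinguished element lies in no proper Levi subalgebra, so it cannot be
reached by induction. It is reached by the same problem for the maximal torus,
once the line is made to pass through $h/2$, where $h$ is given by the
weighted Dynkin diagram of $e$. Theorem 1.7 shows that, for every $e$, this
single problem in the group algebra $\C[W]$ yields the graded module
$H^*(\CB_e)_\phi$ for each character $\phi$ of the component group.

These graded modules can also be computed by the algorithm of Shoji and
Lusztig ([Sh1], [L1, \S24]). That algorithm is a recursion over the nilpotent
classes, and it needs the Springer correspondence as input. So does Kato's
homological characterization [K]. Our description treats one class at a time,
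and the Springer representations are part of its output. Localization with
respect to the centre of $L$ was used by Treumann [T] to reprove the ungraded
theorem. It was used by Goresky and MacPherson [GM] and by Kumar and Procesi
[KP] to describe the graded ring $H^*(\CB_e)$, when $e$ is regular in $L$ and
this ring is a quotient of the cohomology of the flag variety.

The proof uses the equivariant homology of $\CB_e$ for a two dimensional
torus. This is a vector bundle on the projective line, whose splitting type is
the grading. Lusztig's induction theorem for graded Hecke algebras [L4], which
goes back to Kazhdan and Lusztig [KL], describes the bundle on one half of the
line. The opposite parabolic subgroup describes it on the other half, and we
show that the transition function is $R(z)$. The idea of comparing opposite
attracting sets to obtain an $R$-matrix is taken from Maulik and Okounkov
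[MO]; see also [GR]. Two other precedents are Kostant's polynomial matrices
for spherical principal series [Ko], whose degrees are generalized exponents,
and the filtration by the degree in a deformation parameter used by Davis and
Yang [DY]. For Theorem 1.7 we also use the analysis of Ext algebras due to
Ginzburg and Lusztig ([CG, 8.6], [L3]).

\section{The statement of the main results}

\para % 1.1
We fix a maximal torus $T$ and a Borel subgroup $B\supset T$ of $G$, and use
gothic letters for Lie algebras. Let $\Phi^+$ be the set of roots of $\Fb$.
Let $P\supset B$ be a parabolic subgroup with Levi subgroup $L\supset T$, and
$\bar P$ the opposite one. Their Lie algebras have nilradicals $\Fn$ and
$\bar\Fn$. Objects attached to $L$ are marked by the letter $L$. Let $\CB$ be
the variety of Borel subalgebras of $\Fg$, and let
\[
\pi:\tN=\{(x,\Fb')\in\Fg\times\CB\mid x\in\Fb',\ x\text{ nilpotent}\}\to\Fg
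\]
be the projection, so that $\CB_e=\pi\iv(e)$. Homology always means
Borel--Moore homology with complex coefficients, graded by real dimension.
The Springer action is normalized so that $H_0(\CB_e)$ is trivial. Since
$W$-modules are self-dual, $H_{2p}(\CB_e)\simeq H^{2p}(\CB_e)$.

Let $e\in\Fl$ be nilpotent. After a conjugation in $L$, it belongs to an
$\mathfrak{sl}_2$-triple $(e,h,e')$ in $\Fl$ with $h\in\Ft$. We choose a
cocharacter $\nu$ and a rational cocharacter $\lambda$ of the centre of $L$,
regarded as elements of $\Ft$, such that
\[
\beta(\nu)>0,\qquad \beta(\lambda)\ge0\qquad(\beta\in\Phi^+-\Phi_L).
\]
The induction theorem concerns $\lambda=0$; other values are needed in 1.6.
Put $\sigma=h/2+\lambda$. Let $\Fg_a$ be the $a$-eigenspace of $\ad\sigma$,
and let $\Fg^{e'}$ be the centralizer of $e'$. We put
\[
\Fu=\Fg^{e'}\cap\Fg_{\ge1}.
\]
The eigenvalues of $\ad h$ on $\Fg^{e'}$ are $\le0$, so $\Fu=0$ if
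$\lambda=0$.

\para % 1.2
The group $\hat G=G\times\C^*$ acts on $\Fg$ by $(g,t)x=t^{-2}\Ad(g)x$, and
compatibly on $\tN$. Put $\hat T=T\times\C^*$. We use the differential $r$ of
the character $t^2$ as the coordinate on the Lie algebra of $\C^*$. Let
$S\subset\hat T$ be the torus with Lie algebra $\{(r\sigma,r)\}$. It fixes
$e$, and $H_S^*=\C[r]$.

The graded Hecke algebra $\BH=\C[W]\otimes\C[\Ft]\otimes\C[r]$ contains its
three factors as subalgebras, $r$ is central, and
\begin{equation*}\tag{1.2.1}
s_\alpha x-s_\alpha(x)s_\alpha=r\langle x,\alpha^\vee\rangle
\qquad(x\in\Ft^*,\ \alpha\text{ simple}).
\end{equation*}
By [L2], it acts on the equivariant homology of Springer fibres. The group $W$
acts by the Springer action, and a weight $x$ acts by the equivariant first
Chern class of $G\times_B\C_x$. (Our $r$ is twice that of [L2], [L4].)
Applying this to $L$, we get a finite dimensional $\BH_L$-module
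\[
M=H_*^S(\CB_e^L)/(r-1).
\]
Let $M^i$ be the image of $H_{2i}^S(\CB_e^L)$ in $M$. This is a decreasing
filtration with $M^0=M$, and $M^i/M^{i+1}\simeq H_{2i}(\CB_e^L)$ as
$W_L$-modules. Put
\[
N=\BH\otimes_{\BH_L}M=\C[W]\otimes_{\C[W_L]}M,\qquad
N^i=\C[W]\otimes_{\C[W_L]}M^i.
\]

\para % 1.3
Let $w=w_0w_{0,L}$ be the product of the longest elements of $W$ and $W_L$.
Take a reduced expression $w=s_l\cdots s_1$ with $s_j=s_{\alpha_j}$, and put
$\beta_j=s_1\cdots s_{j-1}(\alpha_j)$. The $\beta_j$ are the elements of
$\Phi^+-\Phi_L$. In the group algebra of $W$ over the field $\C(\Ft)$, where
the coefficients commute with $W$, we form
\begin{equation*}\tag{1.3.1}
\BR=\frac{\beta_l-s_{\beta_l}}{\beta_l-1}\cdots
    \frac{\beta_1-s_{\beta_1}}{\beta_1-1}=\sum_{y\in W}y\,c_y .
\end{equation*}
The factors are Yang's $R$-matrices, in the form given to them for root
systems by Cherednik [C]. Let $z$ be a variable, and let $c_y(z)$ be the
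operator on $M\otimes\C(z)$ obtained from $c_y$ by letting each $x\in\Ft^*$
act as $x+zx(\nu)$. The denominators are invertible because
$\beta_j(\nu)\ne0$. We define a $W$-endomorphism $R=R(z)$ of $N\otimes\C(z)$
by
\begin{equation*}\tag{1.3.2}
R(z)(y'\otimes m)=\sum_{y\in W}y'y\otimes c_y(z)m
\qquad(y'\in W,\ m\in M).
\end{equation*}
Proposition 2.7 will show that $R$ is well defined and does not depend on the
reduced expression.

\para % 1.4
For an integer $p$, let $\CE_p$ be the $W$-module of rational functions
$f(z)$ with values in $N$ which solve the following Riemann--Hilbert problem.
\begin{enumerate}
\item[(a)] $f$ has no pole in $\Re z\ge0$.
\item[(b)] $Rf$ has no pole in $\Re z\le0$.
\item[(c)] For each $i$, the image of $f(z)$ in $N/N^{i+1}$ is
$O(z^{i-p})$ as $z\to\infty$.
\end{enumerate}
Clearly $\CE_p$ contains $\CE_{p+1}$ and $z\CE_{p+1}$. We define a new
decreasing filtration of $N$ by
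\[
F^p=\{(Rf)(0)\mid f\in\CE_p\}.
\]
The first main result, proved in Section 2, is the following.

\begin{thm} % 1.5
Let $G$, $L$ and $e\in\Fl$ be arbitrary.
\begin{enumerate}
\item[(i)] Take $\lambda=0$. For every $p$ there are isomorphisms of
$W$-modules
\begin{equation*}\tag{1.5.1}
H^{2p}(\CB_e)\simeq F^p/F^{p+1}\simeq\CE_p/(\CE_{p+1}+z\CE_{p+1}).
\end{equation*}
Moreover, $(N,F^\bullet)$ is isomorphic to the filtered $\BH$-module which
{\rm 1.2} attaches to $e$ when $L$ is replaced by $G$.
\item[(ii)] For general $\lambda$, {\rm(1.5.1)} holds with $H^{2p}(\CB_e)$
replaced by $H_{2p+2\dim\Fu}(\pi\iv(e+\Fu))$.
\end{enumerate}
\end{thm}

\para % 1.6
Now let $G$ be semisimple, and let $e\in\Fg$ be any nilpotent element. We may
assume that it belongs to an $\mathfrak{sl}_2$-triple whose semisimple element
$h\in\Ft$ is dominant. For an irreducible representation $\phi$ of
$A(e)=Z_G(e)/Z_G^0(e)$, put
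\[
H_*(\CB_e)_\phi=\Hom_{A(e)}(\phi,H_*(\CB_e)).
\]

We apply 1.1--1.4 to the Levi subgroup $T$, its nilpotent element $0$, and
$\lambda=h/2$. Then $\sigma=h/2$ and $\Fu=\Fg_{\ge1}$. The module $N=\C[W]$
is the principal series module induced from the point $\sigma\in\Ft$, and
$R(z)$ is right multiplication by the value $\BR(\sigma+z\nu)$ of (1.3.1).
Condition (c) just says that $f=O(z^{-p})$. Hence $\CE_p$ is defined in terms
of the root system and the weighted Dynkin diagram of $e$. Besides $F^p$, we
consider the left ideals
\[
\bar F^p=\{f(0)\mid f\in\CE_p\}\subset\C[W].
\]
A subquotient of the $\BH$-module $N$ is called tempered if every dominant
weight $x\in\Ft^*$ has only non-negative eigenvalues on it. The second main
result is proved in Section 3.

\begin{thm} % 1.7
In the setting of {\rm 1.6}, the following hold.
\begin{enumerate}
\item[(i)] For every $p$, we have
$\bar F^p/\bar F^{p+1}\simeq H^{2p}(\CB_e)^{A(e)}$ as $W$-modules.
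\item[(ii)] Let $X$ be any tempered simple subquotient of $N$, with the
filtration induced by $F^\bullet$. Then there exist an irreducible
representation $\phi$ of $A(e)$ and an integer $c$ such that
\[
\gr^{p+c}X\simeq H_{2p}(\CB_e)_\phi
\]
as $W$-modules for all $p$. The assignment $X\mapsto\phi$ is a bijection from
the isomorphism classes of such $X$ to the set of $\phi$ with
$H_*(\CB_e)_\phi\ne0$.
\end{enumerate}
\end{thm}

\remarks % 1.8
(i) The theorems are not closed character formulas. They reduce the problem
to an explicit finite system of linear equations. Indeed, the proof shows that
each $f\in\CE_p$ becomes a polynomial after multiplication by the determinant
of $\ad(\sigma+z\nu)-1$ on $\Fg^{e'}\cap\bar\Fn$. Its degree is bounded by
(c), and (b) is a linear condition on its coefficients. Each irreducible
representation of $W$ can be treated separately.

(ii) If $H_*(\CB_e)_\phi\ne0$, its highest non-zero degree is $2\dim\CB_e$,
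where it is the Springer representation of $(e,\phi)$ (see [L1, \S24], [K]).
Since $2\dim\CB_e=\dim\Fg_0+\dim\Fg_{1/2}-\dim\Ft$, this fixes $c$. Thus
Theorem 1.7 produces the Springer representations belonging to $e$ together
with their graded modules. It does not tell which non-trivial $\phi$ labels
which of them.

\section{Proof of Theorem 1.5}

\para % 2.1
We collect the known facts to be used. For the general properties of
equivariant homology, see [L2]. Note that $H_K^2$ lowers the degree in
$H_*^K$ by 2.

\smallskip
(a) Suppose that a connected group $K$ acts on a variety $Y$ without odd
homology. Then $H_*^K(Y)$ is free over $H_K^*$, and
$H_*^{K'}(Y)=H_{K'}^*\otimes_{H_K^*}H_*^K(Y)$ for every homomorphism
$K'\to K$ of connected groups. Springer fibres have no odd homology [DLP].
Neither has the Steinberg variety $\tN\times_\Fg\tN$, which is a union of
vector bundles over the $G$-orbits in $\CB\times\CB$.

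(b) (The localization theorem.) Let $K$ be a torus acting on $Y$, and $\gamma$
a cocharacter of $K$. Then $H_*^K(Y^\gamma)\to H_*^K(Y)$ becomes bijective
after inverting the characters which are non-trivial on $\gamma$. In
particular, if $Y$ has no odd homology, then neither has $Y^\gamma$.

(c) Let $\BD$ denote dualizing complexes. If $g_i:Y_i\to X$ $(i=1,2)$ are
proper $K$-maps and $Y_1$ is smooth and connected, then adjunction and base
change give
\[
\Hom_K^j(g_{1*}\BD,g_{2*}\BD)=H^K_{2\dim Y_1-j}(Y_1\times_XY_2).
\]

(d) Put $\CS=\pi_*\BD$. Then $\BH\simeq\End^*_{\hat G}(\CS)$ ([L2], [L3];
see also [So, Theorem A]). If $i_X:X\to\Fg$ is a subvariety stable under $K$,
where $K$ acts through $\hat G$, then
$H_*^K(\pi\iv(X))=H_K^{-*}(X,i_X^!\CS)$ is thus an $\BH$-module. This is the
action used in 1.2.

(e) Let $X'\subset X$ be affine subspaces of $\Fg$ stable under a torus $K$,
of codimension $k$ one in the other. Cap product with the Thom class defines
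the Gysin map
\[
H_j^K(\pi\iv(X))\to H_{j-2k}^K(\pi\iv(X')).
\]
Its composite with the direct image map, in either order, is multiplication by
the product of the weights of $K$ on the normal space. Both maps come from
morphisms of functors applied to $\CS$, so they are $\BH$-linear.

\para % 2.2
Let $C=\C^*\times S$, where the first factor acts through $\nu$. This torus
fixes $e$, and $H_C^*=\C[z,r]$. Its weights on $\Fg^{e'}$ have the form
\begin{equation*}\tag{2.2.1}
bz+(a-1)r,
\end{equation*}
where $a$ and $b$ are eigenvalues of $\ad\sigma$ and $\ad\nu$. Put
$\Fv=\Fg^{e'}\cap\Fn$ and $\bar\Fv=\Fg^{e'}\cap\bar\Fn$. These are the parts
where $b>0$ and $b<0$. If $b\le0$ then $a\le0$, since the eigenvalues of both
$\ad h$ and $\ad\lambda$ are then $\le0$. In particular $\Fu\subset\Fv$.

For a $C$-stable subquotient $\Fa$ of $\Fv$ or $\bar\Fv$, let
$\epsilon(\Fa)\ne0$ be the product of its weights. By (2.2.1), it is not
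divisible by $r$, and its zeros are real and located as follows:
\begin{equation*}\tag{2.2.2}
z/r>0\ \text{ for }\Fv/\Fu,\qquad z/r\le0\ \text{ for }\Fu,\qquad
z/r<0\ \text{ for }\bar\Fv.
\end{equation*}
If $\Fa$ is a subspace, put $Y(\Fa)=\pi\iv(e+\Fa)$, and let $\Lambda(\Fa)$ be
the image of the Gysin map $H_*^C(Y(\Fa))\to H_*^C(\CB_e)$. It is a graded
submodule of $\Lambda(0)=H_*^C(\CB_e)$, for both $\BH$ and $\C[z,r]$. By
2.1 (e),
\begin{equation*}\tag{2.2.3}
\epsilon(\Fa/\Fa')\Lambda(\Fa')\subset\Lambda(\Fa)\subset\Lambda(\Fa')
\qquad\text{for }\Fa'\subset\Fa.
\end{equation*}
If $Y(\Fa)$ has no odd homology, the Gysin map is injective by 2.1 (a), (e).
In that case $\Lambda(\Fa)$ is free, and its part of degree $2p$ is
$H^C_{2p+2\dim\Fa}(Y(\Fa))$.

\begin{lem} % 2.3
The variety $Y(\Fu)$ has no odd homology.
\end{lem}
\begin{proof}
The inverse image $Y$ under $\pi$ of the Slodowy slice $e+\Fg^{e'}$ is smooth
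and quasi-projective. Let $\gamma$ be a cocharacter of $C$ on which $r>0$ and
$z/r$ is positive and sufficiently small. By (2.2.1), its weights are positive
on $\Fu$ and negative on $\Fg^{e'}/\Fu$. Hence $Y^\gamma=\CB_e^\gamma$. As
$\pi$ is proper, $Y(\Fu)$ is the set of $y\in Y$ such that
$\lim_{t\to0}\gamma(t)y$ exists. By the theorem of Bia{\l}ynicki-Birula, it
has a filtration by closed subsets whose differences are affine space bundles
over the components of $\CB_e^\gamma$. These components have no odd homology,
by 2.1 (a), (b).
\end{proof}

\para % 2.4
Define closed embeddings $\CB^L\to\CB$ by $i_P(\Fb')=\Fb'+\Fn$ and
$i_{\bar P}(\Fb')=\Fb'+\bar\Fn$. They send $\CB_e^L$ into $\CB_e$. Consider a
finite sum $\psi$ of expressions
\[
a\circ i_{Q*}\circ b\qquad(a\in\BH,\ b\in\BH_L,\ Q=P\text{ or }\bar P).
\]
It defines two maps
\[
\psi_0:H_*^{\hat T}(\CB^L)\to H_*^{\hat T}(\CB),\qquad
\psi_e:H_*^C(\CB_e^L)\to H_*^C(\CB_e).
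\]
The homology of $\CB_e$ need not inject into that of $\CB$. Nevertheless,
identities between such operators can be checked on the flag variety.

\begin{lem} % 2.5
If $\psi_0=0$, then $\psi_e=0$.
\end{lem}
\begin{proof}
Each $i_Q$ extends to a closed embedding $\tN_L\to\pi\iv(\Fl)$ over $\Fl$.
Hence $\psi$ defines an element of
\[
\Hom^*_{\hat T}(\CS_L,i_\Fl^!\CS)\simeq H_*^{\hat T}(\CZ),\qquad
\CZ=\tN_L\times_\Fg\tN,
\]
and $\psi_0$, $\psi_e$ are the maps induced on the costalks at $0$ and $e$.

The $\hat T$-fixed points of $\CZ$ are indexed by $W_L\times W$. Over the
fraction field of $H_{\hat T}^*$, their classes form a basis of
$H_*^{\hat T}(\CZ)$. The class of $(y_1,y_2)$ is the restriction to the point
$y_1$ of $\tN_L$ followed by the direct image from the point $y_2$. On the
costalks at $0$ it therefore acts, in the bases of fixed points, as a matrix
unit multiplied by the Euler class of $T_{y_1}\tN_L$, which is non-zero. So
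$\psi_0=0$ implies that $\psi$ is a torsion element.

The centralizer of $\nu$ is $L$, so $\CZ^\nu$ is a disjoint union of copies of
the Steinberg variety of $L$. Thus $H_*^{\hat T}(\CZ^\nu)$ is free. By
2.1 (b), the torsion element $\psi$ is killed by a product of characters which
are non-trivial on $\nu$. This product has a non-zero image in $\C[z,r]$, and
$H_*^C(\CB_e)$ is torsion free. Hence $\psi_e=0$.
\end{proof}

In the notation of 1.3, put
\[
\theta=(s_l\alpha_l-r)\cdots(s_1\alpha_1-r)\in\BH,\qquad
d=\prod_{j=1}^l(\beta_j-r)\in\BH_L.
\]
Here $s_j\alpha_j$ is a product in $\BH$.

\begin{lem} % 2.6
On $H_*^C(\CB_e^L)$, the map $i_{P*}$ is $\BH_L$-linear, the map
$w\iv\circ i_{\bar P*}$ is $W_L$-linear, and
\begin{equation*}\tag{2.6.1}
\theta\circ i_{P*}=i_{\bar P*}\circ d.
\end{equation*}
\end{lem}
\begin{proof}
By Lemma 2.5 we may work with $H_*^{\hat T}(\CB^L)$ and $H_*^{\hat T}(\CB)$,
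and we may extend scalars to the fraction field. Let $[y]$ be the class of the
fixed point $y\Fb$. An element $x\in\Ft^*\subset\BH$ acts on $[y]$ by the
scalar $y(x)$, and these eigenvalues distinguish the $[y]$. For a simple
reflection $s=s_\alpha$, (1.2.1) gives
\begin{equation*}\tag{2.6.2}
x(s\alpha-r)=(s\alpha-r)s(x).
\end{equation*}
Hence $(s\alpha-r)[y]$ is a multiple of $[ys]$.

To find the factor, we use the direct image from $\CB$ to a point, which sends
every $[y]$ to 1. This map is $W$-invariant. Indeed, $H_*^{\hat T}(\CB)$ is
freely generated by a graded $W$-stable subspace isomorphic to $H_*(\CB)$. The
generators of positive degree are sent to $0$, and $W$ fixes the generator of
degree $0$. We obtain
\begin{equation*}\tag{2.6.3}
x[y]=y(x)[y],\qquad (s\alpha-r)[y]=(y(\alpha)-r)[ys].
\end{equation*}
These formulas determine the action of $\BH$, and the same formulas hold for
$L$.

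For $y\in W_L$ we have $i_{P*}[y]=[y]$, which proves the first assertion.
Since $w\iv\Fb=(\Fb\cap\Fl)+\bar\Fn$, we have $i_{\bar P*}[y]=[yw\iv]$. If
$\alpha$ is a simple root of $L$, then $w(\alpha)$ is simple, and (2.6.3)
gives $s_{w(\alpha)}\circ i_{\bar P*}=i_{\bar P*}\circ s_\alpha$. This is the
second assertion. Finally, $l$ applications of (2.6.3) give
\[
\theta[y]=\prod_{j=1}^l(y(\beta_j)-r)\,[ys_1\cdots s_l]=i_{\bar P*}(d[y]),
\]
which is (2.6.1).
\end{proof}

Put $\BN=\C[W]\otimes_{\C[W_L]}H_*^C(\CB_e^L)$. As $\nu$ is central in $L$, we
have $H_*^C(\CB_e^L)=H_*^S(\CB_e^L)[z]$, with $x\in\Ft^*$ acting as
$x+zx(\nu)$. In particular $\BN/(r-1)=N[z]$. By Lemma 2.6 there are
$W$-linear and $\C[z,r]$-linear maps $j_P,j_{\bar P}:\BN\to\Lambda(0)$ of
degree $0$, given by
\[
j_P(y\otimes m)=y\,i_{P*}(m),\qquad
j_{\bar P}(y\otimes m)=yw\iv i_{\bar P*}(m).
\]
The first one is $\BH$-linear if $\BN$ is regarded as an induced
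$\BH$-module.

\begin{prop} % 2.7
\begin{enumerate}
\item[(i)] The maps $j_P$ and $j_{\bar P}$ are injective, with images
$\Lambda(\Fv)$ and $\Lambda(\bar\Fv)$.
\item[(ii)] At $r=1$, the rational map $j_P\iv j_{\bar P}$ is given by the
formula {\rm(1.3.2)}.
\end{enumerate}
\end{prop}
\begin{proof}
Part (i) is a form of Lusztig's strong induction theorem [L4, \S2]. We deduce
it from the following two statements, which hold for any parabolic subgroup
with Levi subgroup $L$. First, the image of $i_{P*}$ generates $\Lambda(0)$ as
a $W$-module after $\epsilon(\Fv)$ is inverted ([L4, Theorem 1.17], together
with 2.1 (a)). Second, the part of $Y(\Fv)$ lying over any $P$-orbit in $\CB$
is an affine space bundle of rank $\dim\Fv$ over $\CB_e^L$ ([L4, 2.5 (b)]).

The free modules $\BN$ and $\Lambda(0)$ have the same rank by 2.1 (b), so the
first statement shows that $j_P$ is injective. The second shows that $Y(\Fv)$
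has no odd homology, and that $\Lambda(\Fv)$ and $\BN$ have the same finite
dimension in each degree. Now $(e+\Fv)\times i_P(\CB_e^L)$ is closed in
$Y(\Fv)$, and the Gysin map sends $[e+\Fv]\times m$ to $i_{P*}(m)$. So the
image of $j_P$ is contained in $\Lambda(\Fv)$, and hence equal to it. The same
argument applies to $\bar P$.

For (ii), let $\theta_j$ be the product of the $j$ rightmost factors of
$\theta$. By (2.6.2), we have $\theta_j=s_j\theta_{j-1}\beta_j-r\theta_{j-1}$.
Write the elements of $\BH$ with $W$ on the left and the polynomials on the
right. Then $\theta$ has the same coefficients as the product
\[
(s_l\beta_l-r)\cdots(s_1\beta_1-r)
 =w\,(\beta_l-rs_{\beta_l})\cdots(\beta_1-rs_{\beta_1}),
\]
computed with polynomials commuting with $W$. At $r=1$ this says that
$w\iv\theta=\sum_yy\,(c_yd)$. By Lemma 2.6, over $\C(z)$,
\[
j_{\bar P}(1\otimes m)=w\iv\theta\,i_{P*}(d\iv m)
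 =j_P\Bigl(\sum_yy\otimes c_y(z)m\Bigr).
\]
Since both maps are $W$-linear, (ii) follows.
\end{proof}

\para % 2.8
We can now prove the theorem. Invert all non-zero homogeneous elements of
$\C[z,r]$. Every element $\xi$ of degree $2p$ in the localization of
$\Lambda(0)$ is uniquely of the form $j_{\bar P}(\mathbf f)$. Setting $r=1$ in
$\mathbf f$ gives a rational function $f(z)$ with values in $N$, and
$\xi\mapsto f$ is a bijection onto the set of all such functions. By
Proposition 2.7 (ii), the function obtained in the same way from $j_P\iv(\xi)$
is $Rf$. We claim that
\begin{equation*}\tag{2.8.1}
\xi\in\Lambda(\Fu)\quad\Longleftrightarrow\quad f\in\CE_p.
\end{equation*}

By Lemma 2.3, $\Lambda(\Fu)$ is free. So $\xi$ belongs to it if and only if it
belongs to its localizations at the primes $(z-z_0r)$, $z_0\in\C$, and $(r)$.
We compute these localizations from (2.2.2), (2.2.3) and Proposition 2.7 (i).

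If $\Re z_0\le0$, then $\Lambda(\Fu)=\Lambda(\Fv)$ at $(z-z_0r)$. The
condition is that $Rf$ be regular at $z_0$.

If $\Re z_0>0$, then $\Lambda(\Fu)=\Lambda(0)=\Lambda(\bar\Fv)$ at
$(z-z_0r)$. The condition is that $f$ be regular at $z_0$. For $\Re z_0=0$ we
still have $\Lambda(\Fu)\subset\Lambda(0)=\Lambda(\bar\Fv)$, so the regularity
of $f$ on the imaginary axis follows from that of $Rf$.

At $(r)$ we again have $\Lambda(\Fu)=\Lambda(\bar\Fv)$. Choose a homogeneous
$\C[r]$-basis $\{n_k\}$ of $\C[W]\otimes_{\C[W_L]}H_*^S(\CB_e^L)$, with $n_k$
of degree $2i_k$. It gives bases of $\BN$ and $N$, and $N^i$ is spanned by the
$n_k$ with $i_k\ge i$. If $f=\sum f_kn_k$, then
\[
\mathbf f=\sum_kr^{i_k-p}f_k(z/r)\,n_k.
\]
This has no pole along $r=0$ exactly when $f_k=O(z^{i_k-p})$ for all $k$,
which is condition (c). Thus (2.8.1) holds.

We have obtained isomorphisms of $W$-modules
\[
\CE_p\simeq H^C_{2p+2\dim\Fu}(Y(\Fu)).
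\]
Multiplication by $r$ corresponds to the inclusion $\CE_{p+1}\subset\CE_p$,
and multiplication by $z$ corresponds to itself. By 2.1 (a),
\[
\CE_p/(\CE_{p+1}+z\CE_{p+1})\simeq H_{2p+2\dim\Fu}(Y(\Fu)).
\]
Next, $\epsilon(\Fv/\Fu)$ does not vanish at $(z,r)=(0,1)$. Hence $j_P$
induces an isomorphism of $\BH$-modules
\begin{equation*}\tag{2.8.2}
N\simeq\Lambda(\Fu)/(z,r-1)\simeq H_*^S(Y(\Fu))/(r-1),
\end{equation*}
under which $(Rf)(0)$ corresponds to the class of $\xi$. So $F^p$ corresponds
to the image of $H^S_{2p+2\dim\Fu}(Y(\Fu))$. By freeness over $\C[r]$, we get
$F^p/F^{p+1}\simeq H_{2p+2\dim\Fu}(Y(\Fu))$. This proves (ii). For $\lambda=0$
we have $Y(\Fu)=\CB_e$, and (i) follows. \qed

\section{Proof of Theorem 1.7}

\para % 3.1
We keep the setting of 1.6. Thus $\sigma=h/2$, $\Fu=\Fg_{\ge1}$ and
$e\in\Fg_1$. The variety $Y(\Fu)$ of Section 2 is now $Y=\pi\iv(\Fu)$. Let $Q$
be the parabolic subgroup with Lie algebra $\Fg_{\ge0}$, and $G_0=Z_G(\sigma)$
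its Levi subgroup. By the theory of $\mathfrak{sl}_2$-triples, the $G_0$-orbit
of $e$ is open in $\Fg_1$, and $e+\Fg_{>1}$ is a single orbit of the unipotent
radical of $Q$. The stabilizer of $e$ in $\hat G_0=G_0\times\C^*$ has
component group $A(e)$. The torus $S$ is central in $\hat G_0$, and its fixed
point set in $\Fg$ is $\Fg_1$. Put
\[
M_\phi=\Hom_{A(e)}\bigl(\phi,\ H_*^S(\CB_e)/(r-1)\bigr).
\]
This $\BH$-module is filtered as in 1.2, with successive quotients
$H_{2p}(\CB_e)_\phi$. We use the following case of Lusztig's classification
[L4, Theorems 1.15 and 1.21].

\smallskip\noindent
(3.1.1) \ The non-zero $M_\phi$ are simple and pairwise non-isomorphic. They
are exactly the tempered simple $\BH/(r-1)$-modules with the central character
of $\sigma$.
\smallskip

Each non-zero $M_\phi$ is a composition factor of $N$. Indeed, let $I(\tau)$
be the module induced from $\tau\in\Ft$, so that $N=I(\sigma)$. Then $M_\phi$
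is a quotient of some $I(y\sigma)$. For generic $\tau$, (2.6.2) gives
$I(y\tau)\simeq I(\tau)$. So these two modules have the same character, and
hence the same composition factors, for all $\tau$.

It remains to compare the filtrations. Let $\pr:\Fu\to\Fg_1$ be the
projection, and put
\[
\CK=\pr_*i_\Fu^!\CS .
\]
This is a $\hat G_0$-equivariant complex on $\Fg_1$ with an action of $\BH$,
and $H_S^{-*}(\Fg_1,\CK)=H_*^S(Y)$.

\begin{lem} % 3.2
We have $\CK\simeq\bigoplus_kV_k\otimes\CF_k$, where the $\CF_k$ are distinct
simple $\hat G_0$-equivariant perverse sheaves and the $V_k$ are non-zero
finite dimensional graded vector spaces.
\end{lem}
\begin{proof}
Let $\CO$ be a $Q$-orbit in $\CB$. Then $\CO^S$ is a flag variety of $G_0$, so
\[
X_\CO=\{(x,\Fb')\in\Fg_1\times\CO^S\mid x\in\Fb'\}
\]
is smooth, connected and proper over $\Fg_1$. Let $\CK_\CO$ be the direct
image on $\Fg_1$ of its dualizing complex. Since $\Fu$ is $Q$-stable, the part
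of $Y$ over $\CO$ is a vector bundle over $\CO$. The torus $S$ contracts this
smooth variety onto $X_\CO$, and the contraction is an affine space bundle
compatible with $\pr$. Hence $\CK$ is an iterated extension of even shifts of
the $\CK_\CO$.

The variety $X_\CO\times_{\Fg_1}X_{\CO'}$ is a union of vector bundles over
the $G_0$-orbits in $\CO^S\times\CO'^S$, so it has no odd homology. By
2.1 (c), there are no morphisms of odd degree from $\CK_\CO$ to $\CK_{\CO'}$.
Thus all the extensions split. The lemma now follows from the equivariant
decomposition theorem [BL], applied to each $\CK_\CO$.
\end{proof}

\begin{lem} % 3.3
The homomorphism $\BH[r\iv]\to\End_S^*(\CK)[r\iv]$ is surjective.
\end{lem}
\begin{proof}
By 2.1 (a), (c), (d), applied to the Steinberg variety, we have
$\End_S^*(\CS)=\C[r]\otimes_{H_{\hat G}^*}\BH$. This is a quotient of $\BH$.
Let $\iota:\Fg_1\to\Fg$ be the inclusion. There are adjunction morphisms
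\[
\iota_*\iota^!\CS\to\CS,\qquad\iota^!\CS\to\CK,
\]
which commute with $\BH$. Their cones are direct images of complexes on
$\Fg-\Fg_1$ and on $\Fu-\Fg_1$. As $S$ has no fixed point there, a power of
$r$ kills the cones. So both morphisms become isomorphisms when $r$ is
inverted. Since $\iota_*$ is fully faithful, we get
$\End_S^*(\CS)[r\iv]\simeq\End_S^*(\CK)[r\iv]$, compatibly with $\BH$.
\end{proof}

\para % 3.4
Fix a decomposition as in Lemma 3.2, and let $\CA=\End^*(\CK)$ be the
non-equivariant Ext algebra. It is the direct sum of the subalgebra
$\prod_k\End(V_k)$ and the nilpotent ideal formed from the extensions of
positive degree between the $\CF_k$. So its simple modules are the $V_k$.

The torus $S$ is connected and acts trivially on $\Fg_1$. Hence the
$S$-equivariant structure of each $\CF_k$ is trivial, and
\[
\End_S^*(\CK)=\CA[r],\qquad H_S^*(\Fg_1,\CK)=H^*(\Fg_1,\CK)[r].
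\]
By Lemma 3.3, $\CA$ is a quotient of $\BH/(r-1)$. Thus the $V_k$ are pairwise
non-isomorphic simple $\BH$-modules. We filter each graded space by the sums
of its components of homological degree at least a given integer. Then (2.8.2)
becomes
\[
N\simeq\bigoplus_kV_k\otimes H^*(\Fg_1,\CF_k),
\]
and $F^p$ corresponds to the part of homological degree $\ge2p+2\dim\Fu$.

Every $\BH$-submodule of $N$ is stable under $\prod_k\End(V_k)$. It therefore
has the form $\bigoplus_kV_k\otimes U_k$, for some subspaces
$U_k\subset H^*(\Fg_1,\CF_k)$ which need not be graded. Consequently, a simple
subquotient has the form $X=V_k\otimes(U_k/U_k')$, where $U_k/U_k'$ is a line.
The filtration induced on $X$ is the tensor product of the filtration of $V_k$
and the filtration induced on this line. We conclude:

\smallskip\noindent
(3.4.1) \ Every simple subquotient of $N$ is isomorphic to some $V_k$ as a
filtered $\BH$-module, up to a shift of the filtration.

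\para % 3.5
We compute the costalk of $\CK$ at $e$ in two ways. By base change, its
$S$-equivariant cohomology is $H_*^S(\pi\iv(e+\Fg_{>1}))$. The affine space
$e+\Fg_{>1}$ lies in one $G$-orbit, so $\pi$ is a fibre bundle over it. Hence
the Gysin map identifies this module with $H_*^S(\CB_e)$, up to a shift and
compatibly with $\BH$ and $A(e)$.

On the other hand, only the $\CF_k$ with support $\Fg_1$ contribute to the
costalk. They are determined by distinct irreducible representations $\phi$ of
$A(e)$, and we write $V_\phi$ for the corresponding $V_k$. Their costalks at
$e$ are the spaces $\phi$, all placed in one degree. So the module in question
is $\bigoplus_\phi V_\phi\otimes\phi\,[r]$, and the nilpotent ideal of $\CA$
acts on it by zero.

Setting $r=1$, we see that the non-zero $M_\phi$ are the $V_\phi$, as filtered
$\BH$-modules up to a shift. Now let $X$ be a tempered simple subquotient of
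$N$. By (3.1.1), $X\simeq M_\phi$ for a unique $\phi$. The module $V_k$ given
by (3.4.1) must then be $V_\phi$, so $X$ and $M_\phi$ have the same filtration
up to a shift. Every non-zero $M_\phi$ occurs, by 3.1. This proves (ii).

\para % 3.6
We turn to (i). Since $\epsilon(\bar\Fv)$ does not vanish at $(z,r)=(0,1)$,
the map $j_{\bar P}$ identifies $\C[W]$ with
$\Lambda(0)/(z,r-1)=H_*^S(\CB)/(r-1)$ as a $W$-module. In the notation of 2.8,
$f(0)$ corresponds to the class of $\xi$. Hence $\bar F^p=g(F^p)$, where
\[
g:N=H_*^S(Y)/(r-1)\to H_*^S(\CB)/(r-1)
\]
is the Gysin map for $\{0\}\subset\Fu$. This map is $\BH$-linear.

The element $\BR$ acts as 1 in the trivial representation. So the
$W$-invariant elements of $\CE_p$ are the polynomials of degree $\le-p$,
multiplied by $\sum_{y\in W}y$. It follows that $g\ne0$, and that the trivial
representation occurs in $\bar F^p/\bar F^{p+1}$ only for $p=0$.

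Embed $Y$ in $\Fu\times\CB$. The Gysin maps from $\Fu\times\CB$ to
$\{0\}\times\CB$ and to $\{e\}\times\CB$ coincide, as both are inverse to the
Thom isomorphism. Hence $g$ is the Gysin map for $\{e\}\subset\Fu$, followed
by the direct image along $\CB_e\to\CB$. The latter is $A(e)$-invariant,
because $G_0$ is connected. Thus $g$ factors through an $\BH$-linear map
$g':N\to M_1$, where 1 is the trivial representation of $A(e)$. Since $M_1$ is
simple and $g\ne0$, the submodule $\ker g'$ is maximal, and $\ker g=\ker g'$.

So $\bar F^\bullet$ is the filtration induced by $F^\bullet$ on a quotient
isomorphic to $M_1$. By 3.5, its successive quotients are the
$H_{2p}(\CB_e)^{A(e)}$, up to a shift. The trivial representation occurs in
$H_0(\CB_e)$, so the shift is zero. This proves (i). \qed

\section{Applications}

\para % 4.1
We return to Theorem 1.5 with $\lambda=0$. Let $\chi$ be a simple $W$-module,
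and let $R_\chi(z)$ be the operator induced by $R(z)$ on $\Hom_W(\chi,N)$.
Let $2\kappa_1,\dots,2\kappa_m$ be the degrees in which $\chi$ occurs in
$H^*(\CB_e)$, repeated according to multiplicity. Let $2i_1,\dots,2i_m$ be the
corresponding degrees for $\Ind_{W_L}^WH^*(\CB_e^L)$.

Choose homogeneous bases of $\Hom_W(\chi,\Lambda(0))$ and $\Hom_W(\chi,\BN)$,
the second one independent of $z$. Let $J(z,r)$ and $\bar J(z,r)$ be the
matrices of $j_P$ and $j_{\bar P}$. Their $(a,b)$ entries are homogeneous
polynomials of degree $\kappa_a-i_b$. By Proposition 2.7,
\begin{equation*}\tag{4.1.1}
R_\chi(z)=J(z,1)\iv\bar J(z,1).
\end{equation*}
By (2.2.3), $\det J$ divides a power of $\epsilon(\Fv)$, and $\det\bar J$
divides a power of $\epsilon(\bar\Fv)$. Both determinants have degree
$\sum\kappa_a-\sum i_b$. In view of (2.2.2), we obtain the total change of
degree caused by induction.

\begin{cor} % 4.2
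The zeros of $\det R_\chi(z)$ are negative real numbers and its poles are
positive real numbers. The number of poles, counted with multiplicity, is
\[
\sum_{p\ge0}p\,[H^{2p}(\CB_e):\chi]
 -\sum_{p\ge0}p\,[\Ind_{W_L}^WH^{2p}(\CB_e^L):\chi].
\]
\end{cor}

Suppose now that $e$ is regular in $\Fl$. We may take $e\in\Fb$ and
$h/2=\rho_L^\vee$, the half sum of the positive coroots of $L$. Then $\CB_e^L$
is a point, and $x\in\Ft^*$ acts on $M=\C$ by $x(\rho_L^\vee)$. In this case
each individual degree can be read from one explicit matrix.

\begin{prop} % 4.3
Assume that $e$ is regular in $\Fl$. Then $\BR(\rho_L^\vee+z\nu)$ preserves
the subspace $\chi^{W_L}$ of $\chi$, and on this subspace
\begin{equation*}\tag{4.3.1}
\BR(\rho_L^\vee+z\nu)=\Psi_+(z)\,
\diag\Bigl(\Bigl(\frac{z+1}{z-1}\Bigr)^{\kappa_1},\dots,
           \Bigl(\frac{z+1}{z-1}\Bigr)^{\kappa_m}\Bigr)\,\Psi_-(z).
\end{equation*}
Here $\Psi_\pm$ are rational matrices, regular and invertible on the half
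planes $\pm\Re z\ge0$ and at $\infty$.
\end{prop}
\begin{proof}
All the $i_b$ are zero, so the $a$-th rows of $J$ and $\bar J$ are homogeneous
of degree $\kappa_a$. Therefore
\[
\diag((z+1)^{-\kappa_a})\,\bar J(z,1)
\]
is regular and invertible for $\Re z\ge0$. Its value at $\infty$ is
$\bar J(1,0)$, which is invertible because $r$ does not divide
$\epsilon(\bar\Fv)$. In the same way, $J(z,1)\iv\diag((z-1)^{\kappa_a})$ is
regular and invertible for $\Re z\le0$ and at $\infty$. Together with (4.1.1),
this gives a factorization of $R_\chi(z)$ whose middle factor is the one in
(4.3.1).

The dual of $\Hom_W(\chi,N)$ is $\Hom_W(N,\chi)=\chi^{W_L}$. By (1.3.2), the
transpose of $R_\chi(z)$ is the action of $\BR(\rho_L^\vee+z\nu)$ on this
space. Transposing the factorization gives (4.3.1).
\end{proof}

\remarks % 4.4
(i) By the theorem of Birkhoff and Grothendieck, the exponents in a
factorization of the form (4.3.1) are unique up to order. They are called the
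partial indices of the matrix. Writing them as $\kappa_a(\chi)$, we get for
the Green polynomials of $e$ the expression
\[
\sum_{p\ge0}\Tr(y,H^{2p}(\CB_e))\,q^p
 =\sum_\chi\Tr(y,\chi)\sum_aq^{\kappa_a(\chi)}\qquad(y\in W).
\]
This holds for all $q$, whereas [Sh2, Proposition 3.7] gives the values at
certain roots of unity for certain $L$.

(ii) For $L=T$, the partial indices of $\BR(z\nu)$ on $\chi$ are the exponents
of the fake degree of $\chi$. For $GL_n$, every nilpotent element is regular
in a Levi subalgebra, so all the modified Kostka polynomials are generating
functions of partial indices. This may be compared with their expression
through the energy of combinatorial $R$-matrices, due to Nakayashiki and
Yamada [NY].

\medskip
For a character of degree one, the problem in 1.6 is scalar and can be solved
for every nilpotent class.

\begin{cor} % 4.5
Let $e$ and $h$ be as in {\rm1.6}. Let $\eta$ be a character of $W$ of degree
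one, and put $\Phi_\eta=\{\beta\in\Phi^+\mid\eta(s_\beta)=-1\}$. Then $\eta$
occurs in $H^*(\CB_e)^{A(e)}$ if and only if $\beta(h)\ne2$ for all
$\beta\in\Phi_\eta$. In that case it occurs once, in degree
\[
2\,\sharp\{\beta\in\Phi_\eta\mid\beta(h)\le1\}.
\]
\end{cor}
\begin{proof}
On the $\eta$-isotypic line of $\C[W]$, the operator $R(z)$ is the scalar
\[
\prod_{\beta\in\Phi_\eta}
\frac{z\beta(\nu)+\beta(h)/2+1}{z\beta(\nu)+\beta(h)/2-1}.
\]
All its zeros are negative. If some $\beta(h)$ equals 2, it has a pole at $0$,
and 1.4 (b) forces $f(0)=0$. Otherwise write it as $a(z)/(b_+(z)b_-(z))$,
where $b_+$ and $b_-$ collect the positive and the negative poles. The
solutions of 1.4 (a), (b) are the functions $f=f_1b_-/a$ with $f_1$ a
polynomial. Condition (c) says that $\deg f_1\le\deg b_+-p$. So $\eta$ occurs
in $\bar F^p$ exactly when $p\le\deg b_+$. Since $\deg b_+$ is the number of
$\beta\in\Phi_\eta$ with $\beta(h)\le1$, Theorem 1.7 (i) gives the result.
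\end{proof}

\para % 4.6
We end with an example. Let $G$ be $Sp_4$ or $SO_5$, let $L=GL_2$, and let $e$
be regular in $\Fl$. In both cases the induced module is $1+V+\eta$, where $V$
is the reflection representation and $\eta$ is the non-trivial character of
degree one which is trivial on $W_L$. In the usual coordinates, take
$\nu=(1,1)$, so that $\rho_L^\vee+z\nu=(z+\frac12,z-\frac12)$. The roots
$\beta_1,\beta_2,\beta_3$ are $2x_2,\ x_1+x_2,\ 2x_1$ for $Sp_4$, and
$x_2,\ x_1+x_2,\ x_1$ for $SO_5$. On the lines $\chi^{W_L}$, the product
(1.3.1) acts by the following scalars.
\[
\renewcommand\arraystretch{2.2}
\begin{array}{c|ccc}
 & 1 & V & \eta\\ \hline
Sp_4 & \ 1\ & \dfrac{z+1}{z-1} & \dfrac{z+1}{z-1}\\
SO_5 & 1 & \ \dfrac{2z+3}{2z-3}\ & \dfrac{(2z+1)(2z+3)}{(2z-1)(2z-3)}
\end{array}
\]
By Proposition 4.3, the graded character of $H^*(\CB_e)$ is $1+qV+q\eta$ for
$Sp_4$, and $1+qV+q^2\eta$ for $SO_5$. The groups $W_L\subset W$ and the
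graded $W_L$-module $H^*(\CB_e^L)$ are the same in the two cases. Hence a
graded induction theorem must use further data, such as the roots which enter
$\BR$.

\end{document}
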